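# Modular vector fields on enhanced Calabi–Yau moduli: global existence, density of leaves, and failure of affineness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alim, Movasati, Scheidegger and Yau constructed vector fields of Ramanujan type on local patches of the moduli space $T$ of enhanced Calabi–Yau threefolds. For polarized Calabi–Yau varieties of any dimension $n\ge3$, we prove that $T$ is smooth and quasi-affine. The vector fields are regular everywhere, frame the tangent bundle, and extend over a compactification of the moduli space. We compute the dimension of the Zariski closure of every leaf of the resulting foliation. For threefolds, either the moduli space is of Hermitian type or every leaf is Zariski dense. In the second case the Yukawa couplings generate a differential field of transcendence degree exactly $(3h^2+7h+4)/2$, where $h=h^{2,1}$. Finally, we disprove the expected affineness of $T$: the ring $\mathcal O(T)$ need not be Noetherian.

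## 1. Introduction

### 1.1 Previous results

Theorem 1 of [AMSY] gives unique vector fields on the moduli space $T$ of enhanced Calabi–Yau threefolds along which the Gauss–Manin connection has a prescribed shape. Its proof is local and analytic. The algebraic version assumes that $T$ and a universal family exist, and the authors note that their argument does not give regularity on all of $T$. They expect $T$ to be affine, and in their final section they conjecture that the vector fields extend to the boundary.

The general programme is developed in [M2]. The strongest global results I know concern special families.

- The vector fields are known explicitly for the mirror quintic [M1, AMSY] and for the one-parameter Dwork family in every dimension [MN, Ni].
- For the mirror quintic, Zudilin [Zu] proved that the Yukawa coupling generates a differential field of transcendence degree $7$, and noted that the method applies to other one-parameter examples. Movasati [M1] proved the algebraic independence of the seven corresponding $q$-series.
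- For principally polarized abelian varieties, Fonseca [Fo] proved quasi-affineness and the Zariski density of all leaves.
- For a family of lattice polarized K3 surfaces, Páez Gaviria [PG] constructed the vector fields on a quasi-affine patch.

For general Calabi–Yau varieties the treatment has been local; see for example [AKV]. In 2026, Cao, Elmi and Movasati [CEM, Conjecture 1] conjectured that the moduli space $S$ of polarized Calabi–Yau varieties with a volume form is affine, and suggested using Viehweg's work to prove it.

### 1.2 Setting

Let $k\subset\mathbb C$ be a field and let $n\ge3$. A *Calabi–Yau $n$-fold* is a smooth projective geometrically connected $n$-fold $X$ with $\omega_X\cong\mathcal O_X$ and $H^i(\mathcal O_X)=0$ for $0<i<n$.

Let $\mathcal M$ be a connected component of the $k$-stack of polarized Calabi–Yau $n$-folds, and assume $h:=h^{n-1,1}\ge1$. Let $\mathcal H$ be the bundle of primitive $n$-th de Rham cohomology, with its Hodge filtration $F$, intersection form, and Gauss–Manin connection $\nabla$.

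Fix a graded vector space $V=\bigoplus_{p=0}^nV^p$ with $\dim V^p=\operatorname{rk}F^p/F^{p+1}$. Give it a nondegenerate $(-1)^n$-symmetric form $\Phi$ with $\Phi(V^p,V^q)=0$ for $p+q\ne n$. Choose a basis $e_0$ of $V^n$ and a basis $e_1,\dots,e_h$ of $V^{n-1}$.

Put $G=\operatorname{Aut}(V,\Phi)$. Its Lie algebra is graded, with $\mathfrak g^iV^p\subset V^{p+i}$. We write $x^{[i]}$ for the degree $i$ part of an endomorphism $x$. Let $P\subset G$ be the stabilizer of the flag $(V^{\ge p})$, with Lie algebra $\mathfrak p=\mathfrak g^{\ge0}$. Put $\mathfrak n=\mathfrak g^{<0}$ and $N=\exp\mathfrak n$. Let $\mu(c)\in P$ act by $c$ on $V^n$, by $c^{-1}$ on $V^0$, and trivially on the other $V^p$.

An *enhancement* of $X$ is an isometry $\varphi:V\to\mathcal H_X$ with $\varphi(V^{\ge p})=F^p$. Enhancements form a $P$-torsor $\mathcal T\to\mathcal M$. The Gauss–Manin matrix is the $\mathfrak g$-valued $1$-form $A=\varphi^{-1}\nabla\varphi$ on $\mathcal T$.

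Let $T$, $M$ and $S$ be the coarse spaces of $\mathcal T$, of $\mathcal M$, and of the stack of members of $\mathcal M$ with a nonzero $n$-form. For $n=3$ these are the spaces of [AMSY] with a polarization fixed. Our $P$ is their group $\mathsf G$, and our $A$ is the transpose of their matrix. Varieties are allowed to be disconnected.

### 1.3 Results

**Theorem 1.**

(a) *$T$ is a smooth quasi-affine $k$-variety of dimension $h+\dim P$ with an algebraic $P$-action, and $S$ is quasi-affine. The map $\mathcal T\to T$ is étale and $A$ descends to $T$. If no nontrivial polarized automorphism acts trivially on $\mathcal H$, then $\mathcal T=T$, so $T$ carries a universal family.*

(b) *There are unique regular vector fields $R_1,\dots,R_h$ and $R_x$ $(x\in\mathfrak p)$ on $T$ such that*
$$Y_i:=A(R_i)\in\mathfrak g^{-1}\otimes\mathcal O(T),\qquad Y_ie_0=e_i,\qquad A(R_x)=x.$$
*With $x$ running through a basis of $\mathfrak p$, they form a basis of every tangent space. Moreover*
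$$[R_i,R_j]=0,\qquad [Y_i,Y_j]=0,\qquad R_iY_j=R_jY_i.$$

(c) *Over $\mathbb C$, the map $T\to M$ extends to a map $\overline T\to\overline M$ with the following properties. The variety $\overline M$ is a projective compactification of $M$. The variety $\overline T$ is a normal $P$-variety containing $T$ as a dense open subset, and the fibres are the $P$-orbits. All $R_i$, $R_x$ and $Y_i$ are regular on $\overline T$.*

For $n=3$, part (b) is Theorem 1 of [AMSY], made unconditional and regular everywhere. The nonconstant entries of the $Y_i$ are then the Yukawa couplings $C_{ijk}$. Part (c) proves a form of their boundary conjecture. I do not claim that $\overline T$ agrees with their explicit model for the mirror quintic.

In the remaining statements $k=\mathbb C$. The fields $R_1,\dots,R_h$ define a nonsingular foliation of $T$. Let $H$ be the identity component of the Zariski closure of the monodromy group of $\mathcal H$, with Lie algebra $\mathfrak h$. The enhancement at $t\in T$ identifies $H$ with a subgroup $H_t\subset G$.

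**Theorem 2.**

(a) *For every $t\in T$, the Zariski closure of the leaf through $t$ has dimension*
$$h+\dim H-\dim(H_t\cap N).$$

(b) *All leaves are Zariski dense in their components of $T$ if and only if $H=G^\circ$.*

(c) *If $H=G^\circ$ and $\mathfrak g$ is simple, then the differentials of the entries of the matrices $R_{j_1}\cdots R_{j_r}Y_i$ $(r\ge0)$ span the cotangent space at every point of $T$.*

For threefolds no hypothesis on the monodromy is needed. Here $T$ is irreducible of dimension
$$a_h=\tfrac12(3h^2+7h+4).$$

The Hodge decomposition grades $\mathfrak h$ (Lemma 6). Call $\mathcal M$ *Hermitian* if, at every point, $\mathfrak h=\mathfrak h^{-1}\oplus\mathfrak h^0\oplus\mathfrak h^1$ and $\dim\mathfrak h^{-1}=h$. This is the case where the period map is a local isomorphism to a Hermitian symmetric domain; see [FL].

A *$q$-expansion* is a holomorphic $\mathbb Z^h$-periodic map
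$$s:\{\tau\in\mathbb C^h:\operatorname{Im}\tau_a>c\text{ for all }a\}\to T$$
with $\partial s/\partial\tau_a=R_a$. Canonical coordinates at a point of maximally unipotent monodromy give the standard examples [D3].

**Theorem 3.** *Let $n=3$. Exactly one of the following holds.*

(i) *$\mathcal M$ is Hermitian, and no leaf is Zariski dense.*

(ii) *$H=\mathrm{Sp}_{2h+2}$, and every leaf is Zariski dense.*

*In case (ii), take any germ of a leaf, with coordinates $\tau_a$ such that $R_a=\partial/\partial\tau_a$, and put $q_a=e^{2\pi i\tau_a}$. The $C_{ijk}$ and their derivatives generate a field $\mathcal Y$ of transcendence degree exactly $a_h$ over $\mathbb C$. Every regular function on $T$ restricts to a function algebraic over $\mathcal Y$. The $2h$ functions $\tau_a,q_a$ are algebraically independent over $\mathcal Y$.*

*Case (ii) holds whenever some $C_{ijk}$ is nonconstant on some $q$-expansion.*

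So the Yukawa couplings of a $q$-expansion generate a differential field of transcendence degree either $0$ or $a_h$.

Conjecture 1 of [AMSY] predicts that the Gromov–Witten potentials of all genera generate a differential field of transcendence degree at most $a_h$. Suppose that genus zero mirror symmetry identifies the A-model Yukawa couplings with those of a $q$-expansion, and that they are not all constant. Then Theorem 3 shows that genus zero alone attains the bound. The conjecture becomes equivalent to the algebraicity of $\exp F_1,F_2,F_3,\dots$ over $\mathcal Y$. I do not prove that algebraicity.

The last result shows that "quasi-affine" in Theorem 1 cannot be improved to "affine".

**Theorem 4.** *There is a component $\mathcal M$ of Calabi–Yau threefolds, and a component of simply connected Calabi–Yau fourfolds, with the following property. No subalgebra of $\mathcal O(T)$ that separates points and is stable under $P$ and the $R_i$ is Noetherian. In particular $\mathcal O(T)$ is not finitely generated, and neither $T$ nor $S$ is affine.*

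This disproves the affineness expected in [AMSY], and Conjecture 1 of [CEM]. The threefolds used have infinite fundamental group. I do not know a simply connected example in dimension three.

### 1.4 Sources of ideas

The local description of leaves by opposite filtrations is classical [D3]. Deducing density from monodromy follows [Zu, M1, Fo], and the argument for the $q_a$ adapts one in [Zu]. Lemma 7 is close to Rohde's results for $h=1$ [Ro] and to Cecotti's dichotomy for special geometries [Ce], and may be known to experts. Theorem 4 uses Koecher's principle and is analogous to Ouled Azaiez's theorem on cocompact Fuchsian groups [OA].

## 2. Tools

We use the following standard results.

**(F1)** The stack $\mathcal M$ is a smooth separated Deligne–Mumford stack of finite type (Matsusaka, Matsusaka–Mumford, Bogomolov–Tian–Todorov). The Kodaira–Spencer map $\Theta_{\mathcal M}\to\mathcal Hom(F^n,F^{n-1}/F^n)$ is an isomorphism. Here $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$ ensures that polarizations deform uniquely and that $H^{n-1,1}$ is primitive.

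**(F2)** Separated Deligne–Mumford stacks of finite type have coarse spaces, compatible with flat base change [KM]. Over $\mathbb C$, étale locally on its coarse space, such a stack is the quotient of an affine scheme by the stabilizer of a point.

**(F3)** The space $M_{\mathbb C}$ is quasi-projective. It has an ample line bundle $\lambda$ whose pullback to $\mathcal M_{\mathbb C}$ is a positive power of $F^n$ [Vi, Theorem 1.13 and Corollary 7.22].

**(F4)** A polarized integral variation of Hodge structure on a smooth variety has reductive algebraic monodromy group, and the Hodge components of a global flat tensor are flat [D2, Sc]. Global flat tensors of a Gauss–Manin connection are algebraic, because the connection has regular singularities [D1]. By Chevalley's theorem, a reductive linear group is the stabilizer of its invariant tensors.

**(F5)** Local monodromy along a normal crossing boundary is quasi-unipotent. If it is unipotent, then on Deligne's canonical extension the connection is logarithmic, the pairing is perfect, and the $F^p$ extend to subbundles [D1, Sc].

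**Lemma 5.** *Let $\mathcal X$ be a smooth separated Deligne–Mumford stack of finite type over $k$ whose stabilizers act trivially on tangent spaces. Then its coarse space $X$ is smooth and $\mathcal X\to X$ is étale. Bundles with trivial stabilizer action descend to $X$, together with their sections and connections.*

*Proof.* We may work over $\mathbb C$. Locally $\mathcal X=[B/\Gamma]$, where $B$ is smooth and connected and the finite group $\Gamma$ fixes a point $b$. In characteristic zero, a finite group acting trivially on the tangent space at $b$ acts trivially on $\widehat{\mathcal O}_{B,b}$, hence on $B$. So locally $X=B$, and the assertions follow. ∎

**A level cover.** Over $\mathbb C$, choose a connected finite étale Galois cover $\mathcal M'\to\mathcal M$, with group $\Delta$, satisfying two conditions:

- the monodromy on the primitive integral lattice is trivial modulo $3$;
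- the Zariski closure of the monodromy group is connected, and so equals $H$.

A root of unity congruent to $1$ modulo $3$ equals $1$. Hence the stabilizers of $\mathcal M'$ act trivially on $\mathcal H$, and by (F1) on tangent spaces. By Lemma 5 and (F3), the coarse space $M'$ is smooth and quasi-projective and carries $\mathcal H$. Its local monodromies at infinity are unipotent. Let $T'\to M'$ be the $P$-torsor of enhancements. Then $M=M'/\Delta$ and $T=T'/\Delta$.

## 3. Proof of Theorem 1

### 3.1 The vector fields on the stack

Let $B\to\mathcal M$ be an étale chart carrying an enhancement $\varphi_0$, with connection matrix $A_0$. Then $B\times P$ is an étale chart of $\mathcal T$. On it $\varphi=\varphi_0g$ and
$$A=g^{-1}A_0g+g^{-1}dg.\tag{1}$$
By Griffiths transversality, $A$ takes values in $\mathfrak g^{\ge-1}$. Define
$$\vartheta:\Theta_{\mathcal T}\to\mathcal O_{\mathcal T}\otimes(\mathfrak p\oplus V^{n-1}),\qquad \vartheta(\xi)=\big(A(\xi)^{[\ge0]},\,A(\xi)^{[-1]}e_0\big).$$

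By (1), $\vartheta$ maps the directions tangent to $P$ isomorphically onto $\mathfrak p\oplus0$. Modulo these directions, its second component is the Kodaira–Spencer map written in the frame $\varphi$. So $\vartheta$ is an isomorphism by (F1).

Put $R_i=\vartheta^{-1}(0,e_i)$, and let $R_x$ be the infinitesimal generator of the right action of $x\in\mathfrak p$. These fields satisfy the conditions in (b). The conditions prescribe their images under $\vartheta$, so the fields are unique and form a frame.

Flatness of $\nabla$ says that
$$A([\xi,\eta])=\xi A(\eta)-\eta A(\xi)+[A(\xi),A(\eta)].\tag{2}$$
Take $\xi=R_i$ and $\eta=R_j$. The degree $-2$ part of (2) gives $[Y_i,Y_j]=0$. The remaining term $R_iY_j-R_jY_i$ has degree $-1$, and it kills $e_0$ because each $Y_le_0$ is constant. Hence $\vartheta([R_i,R_j])=0$. Therefore $[R_i,R_j]=0$ and $R_iY_j=R_jY_i$.

For $n=3$, complete the basis by $f^i\in V^1$ and $f^0\in V^0$ with $\Phi(e_i,f^j)=\delta_i^j$ and $\Phi(e_0,f^0)=-1$. The condition $Y_k\in\mathfrak g^{-1}$ gives
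$$Y_ke_0=e_k,\qquad Y_ke_i=\sum_jC_{kij}f^j,\qquad Y_kf^i=\delta_k^if^0,\qquad Y_kf^0=0,$$
with $C_{kij}=C_{kji}$. The identity $[Y_k,Y_i]e_0=0$ makes $C$ totally symmetric, and $R_iY_j=R_jY_i$ reads $R_iC_{jkl}=R_jC_{ikl}$. These are the formulas of [AMSY, Theorem 1].

### 3.2 The coarse space

The tangent bundle of the stack $\mathcal T$ is trivial, so stabilizers act trivially on it. By Lemma 5, $T$ is smooth, $\mathcal T\to T$ is étale, and $A$ and the vector fields descend. This proves (b). It also shows that the finite map $T'\to T$ is étale.

The $P$-action descends by flat base change. The stabilizers of $\mathcal T$ consist of the polarized automorphisms acting trivially on $\mathcal H$. If they are trivial, then $\mathcal T=T$.

Quasi-affineness may be checked over $\mathbb C$. Étale locally on $M$, write $\mathcal M=[\operatorname{Spec}B_0/\Gamma]$ with $\Gamma$ finite. Since $P$ is affine, $\mathcal T=[\operatorname{Spec}B_1/\Gamma]$ and $T=\operatorname{Spec}B_1^\Gamma$ there. Thus $\pi:T\to M$ is an affine morphism, and $\pi^*\lambda$ is ample.

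On $\mathcal T$, a power of $\varphi(e_0)$ trivializes the pullback of $\lambda$. This trivialization descends because $\mathcal O_{\mathcal T}$ pushes forward to $\mathcal O_T$. So $\mathcal O_T$ is ample, which means that $T$ is quasi-affine.

The same argument shows that $S\to M$ is affine and that $S$ is quasi-affine. This proves (a). It follows also that $T\to S$ is an affine morphism.

### 3.3 The boundary

Choose a $\Delta$-equivariant smooth projective compactification $\overline{M'}$ of $M'$ with simple normal crossing boundary $D$. Let $\overline{\mathcal H}$ and $\overline F^p$ be the extensions given by (F5). The logarithmic Kodaira–Spencer map
$$\kappa:\Theta(-\log D)\to\mathcal K:=\mathcal Hom(\overline F^n,\overline F^{n-1}/\overline F^n)$$
is an isomorphism off $D$. Choose $m\ge0$ such that its image contains $\mathcal K(-mD)$, and set
$$\Theta_m=\kappa^{-1}\big(\mathcal K(-mD)\big),\qquad \mathcal H_m=\overline F^n(mD)+\overline F^1+\overline{\mathcal H}(-mD).$$

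Work étale locally, with an equation $z$ of $D$ and an enhancement $\varphi_0$ of $\overline{\mathcal H}$. Then $\varphi_m=\varphi_0\,\mu(z^{-m})$ is an enhancement of $\mathcal H_m$ with its induced filtration. Hence the enhancements of $\mathcal H_m$ form a $P$-torsor $\overline{T'}\to\overline{M'}$ extending $T'$.

For a section $v$ of $\Theta_m$, the connection matrix in the frame $\varphi_m$ is
$$A_m(v)=\mu(z^m)A_0(v)\mu(z^{-m})-m\frac{v(z)}z\,\mu'(1).$$
The last term is regular because $v$ is logarithmic. By transversality, the only nonzero blocks of $A_0(v)$ that get multiplied by a negative power of $z$ are $V^n\to V^{n-1}$ and $V^1\to V^0$. Both get multiplied by $z^{-m}$. The first block is $\kappa(v)$ and the second is minus its adjoint, so both are divisible by $z^m$.

Thus $A_m(v)$ is regular, and $v\mapsto A_m(v)^{[-1]}e_0$ is an isomorphism $\Theta_m\to\mathcal O\otimes V^{n-1}$.

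Now apply (1) on the local trivialization of $\overline{T'}$ given by $\varphi_m$. The form $A$ is regular on the pullback of $\Theta_m\oplus\Theta_P$, and $\vartheta$ maps this sheaf isomorphically onto $\mathcal O\otimes(\mathfrak p\oplus V^{n-1})$. So $R_i$ and $R_x$ extend to regular vector fields tangent to the boundary, and $Y_i=A(R_i)$ is regular.

The construction is $\Delta$-equivariant, and $\overline{T'}$ is quasi-projective. Put $\overline T=\overline{T'}/\Delta$ and $\overline M=\overline{M'}/\Delta$. Invariant functions and invariant derivations descend to the quotient. This proves (c). ∎

## 4. Proof of Theorem 2

Since $T'\to T$ is finite étale, we may work on $T'$. Call $t$ a *Hodge frame* if $\varphi_t(V^p)=H^{p,n-p}$ for all $p$. Every fibre of $T'\to M'$ contains one.

**Lemma 6.** *At a Hodge frame $t$, the Lie algebra $\mathfrak h_t$ is graded, is stable under complex conjugation, and contains every $Y_i(t)$.*

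*Proof.* The algebra $\mathfrak h$ is defined over $\mathbb Q$. By (F4), it is the annihilator of a set of global flat tensors, each of pure Hodge type. Hence it is graded.

The endomorphism $Y_i(t)$ is the $(-1,1)$-part of $\nabla_v$, where $v$ is the projection of $R_i(t)$ to $M'$. This kills every flat tensor of pure type. ∎

**Proof of (a).** Let $t$ lie over $b\in M'$. Let $Q\to M'$ be the $G$-torsor of all isometries $V\to\mathcal H$, and let $\psi$ be the germ of a flat section of $Q$ with $\psi(b)=\varphi_t$.

Let $Z\subset Q$ be the set of isometries that carry $\varphi_t^{-1}(\sigma(b))$ to $\sigma$, for every global flat tensor $\sigma$. By (F4), $Z$ is an algebraic $H_t$-torsor over $M'$ containing $\psi$. It is irreducible of dimension $h+\dim H$.

The Zariski closure of $\psi$ contains all analytic continuations of $\psi$. Their values are Zariski dense in each fibre of $Z$. So the Zariski closure of $\psi$ is $Z$.

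Multiplication $P\times N\to G$ is an open immersion. Hence $(\varphi,\nu)\mapsto\varphi\nu$ identifies $T'\times N$ with an open subset $Q^\circ\subset Q$. Let $\rho:Q^\circ\to T'$ be the projection, and write $\psi=\varphi\nu$. Flatness of $\psi$ gives
$$d\nu=-(\varphi^*A)\,\nu.\tag{3}$$
So $\varphi^*A$ takes values in $\mathfrak n$. The $R_i$ span the kernel of $A^{[\ge0]}$, and therefore $\varphi=\rho\circ\psi$ is the germ of the leaf through $t$.

The Zariski closure of the leaf is thus the closure of $\rho(Z\cap Q^\circ)$. The fibre of $\rho|_{Z\cap Q^\circ}$ through a point $\zeta$ is
$$\zeta H_t\cap\zeta N=\zeta(H_t\cap N).$$
The dimension formula follows.

**Proof of (b).** If $H=G^\circ$, the formula gives $h+\dim G-\dim N=\dim T$.

Conversely, at a Hodge frame the formula gives $h+\dim\mathfrak h_t^{\ge0}$ by Lemma 6. Density of that leaf forces $\mathfrak g^{\ge0}\subset\mathfrak h_t$. Complex conjugation then gives $\mathfrak h_t=\mathfrak g$.

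**Proof of (c).** Suppose that a tangent vector $\xi_0$ at $t$ kills all the matrices $R_{j_1}\cdots R_{j_r}Y_i$. Choose analytic coordinates $(\tau,y)$ centred at $t$ with $R_i=\partial/\partial\tau_i$. Extend $\xi_0$ to a vector field $\xi$ that is constant in these coordinates.

Since $\xi$ commutes with the $R_j$, all Taylor coefficients of $\xi Y_i$ along the leaf $\{y=0\}$ vanish. So $\xi Y_i=0$ on the leaf, and (2) gives
$$R_iA(\xi)+[Y_i,A(\xi)]=0$$
there. The leaf projects locally isomorphically to $M'$. Hence $\sigma=\varphi A(\xi)\varphi^{-1}$ is a germ of a flat section of $\mathcal End(\mathcal H)$ on $M'$.

By transversality $\sigma$ lies in $F^{-1}\mathcal End(\mathcal H)$, and this property persists under analytic continuation. The monodromy orbit of $A(\xi_0)$ therefore spans an $H_t$-stable subspace of $\mathfrak g$ contained in $\mathfrak g^{\ge-1}$.

As $H_t=G^\circ$, this subspace is an ideal. It is a proper ideal because $\mathfrak g^{1-n}\ne0$ and $1-n\le-2$. So it is zero. Thus $A(\xi_0)=0$, and $\xi_0=0$ because $\vartheta$ is injective. ∎

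## 5. Proof of Theorem 3

Let $n=3$.

**Lemma 7.** *Either $\mathfrak h=\mathfrak{sp}(V)$, or $\mathcal M$ is Hermitian.*

*Proof.* Work at a Hodge frame, and put $e=e_0$ and $f=f^0$. Identify $\mathfrak g$ with $\operatorname{Sym}^2V$ by
$$(xy)(u)=\Phi(x,u)y+\Phi(y,u)x.$$
Then $V^pV^q$ has degree $p+q-3$, and $[B,xy]=(Bx)y+x(By)$ for $B\in\mathfrak g$. In particular
$$\mathfrak g^{-1}=fV^2\oplus\operatorname{Sym}^2V^1,\qquad \mathfrak g^{-2}=fV^1,\qquad \mathfrak g^{-3}=\mathbb C\,ff.$$
The elements of $\mathfrak g^{-1}$ that kill $e$ are those of $\operatorname{Sym}^2V^1$.

For $v=\sum v_ie_i\in V^2$, put $\theta_v=\sum v_iY_i$. This lies in $\mathfrak h^{-1}$ by Lemma 6. We have $\theta_ve=v$, $\theta_vf=0$, and $\theta_vw=\Phi(v,w)f$ for $w\in V^1$.

If $\mathfrak h^{<0}=\{\theta_v:v\in V^2\}$ at every point, then complex conjugation shows that $\mathcal M$ is Hermitian.

Otherwise, at some point the graded algebra $\mathfrak h$ contains a nonzero element of $\operatorname{Sym}^2V^1$, of $fV^1$, or of $\mathbb C\,ff$. On $\operatorname{Sym}^2(V^1\oplus V^0)$, the operator $\operatorname{ad}\theta_v$ is contraction with $\Phi(v,\cdot)$ followed by multiplication by $f$. The pairing of $V^2$ with $V^1$ is perfect. So, after at most two such operations, we find $ff\in\mathfrak h$. We now obtain the following in turn.

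1. Conjugation gives $ee\in\mathfrak h$. Then $[ff,ee]=4ef$ gives $ef\in\mathfrak h$.
2. For $v\in V^2$ we have $[\theta_v,ee]=2ev$ and $[ff,ev]=2fv$. So $eV^2$ and $fV^2$ lie in $\mathfrak h$.
3. Conjugation shows that $fV^1$ and $eV^1$ lie in $\mathfrak h$.
4. For $x,y\in V^1\oplus V^2$ we have $[fx,ey]=xy+\Phi(x,y)ef$. So $xy\in\mathfrak h$.

These elements span $\operatorname{Sym}^2V$. ∎

**The dichotomy.** If $\mathcal M$ is Hermitian, then
$$\dim H\le2h+\dim\mathfrak g^0=(h+1)^2.$$
By Theorem 2(a), every leaf closure has dimension at most $h^2+3h+1$, which is less than $a_h$. Otherwise $H=\mathrm{Sp}(V)$ by Lemma 7, and every leaf is dense by Theorem 2(b).

**Transcendence in case (ii).** Restriction to a leaf germ embeds $\mathbb C(T)$ in a field of meromorphic germs. By Theorem 2(c), $\mathbb C(T)$ is algebraic over its subfield $\mathcal Y$. This proves the assertions on the transcendence degree of $\mathcal Y$ and on regular functions.

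It remains to treat $\tau$ and $q$. We may assume that $\tau=0$ at the base point. In the notation of §4 we now have $Z=Q$. So restriction to $\psi=\varphi\nu$ embeds
$$K=\mathbb C(Q)=\mathbb C(T'\times N)$$
in the field of meromorphic germs. By (3), $K$ is stable under each $\partial/\partial\tau_a$, and
$$\nu^{[-1]}e_0=-\sum_a\tau_ae_a.\tag{4}$$
The map $N\to V^2$, $\nu\mapsto\nu^{[-1]}e_0$, is surjective. Hence the $\tau_a$ lie in $K$ and are algebraically independent over $\mathbb C(T')$.

We claim that the $q_a$ are algebraically independent over $K$. If not, take a relation $\sum c_mq^m=0$ with $m\in\mathbb Z^h$, $c_m\in K^\times$, and as few terms as possible. Normalize one term to be $1$. Differentiation gives a shorter relation, so every term $c_mq^m$ is constant. Therefore $w=e^x$ lies in $K$, where $x=2\pi i\,m\cdot\tau$ for some $m\ne0$.

The rational form $dw-w\,dx$ vanishes along $\psi$. Since $\psi$ is Zariski dense, this form vanishes on the horizontal distribution of $Q$. Right translation by $\mu(c)$ preserves that distribution. It replaces $\nu$ by $\mu(c)^{-1}\nu\mu(c)$, so by (4) it multiplies $x$ by $c$.

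The translate of $w$ therefore restricts on $\psi$ to a nonzero multiple of $e^{cx}$. Thus $e^{cx}\in K$ for all $c\in\mathbb C^\times$. These functions generate a field of infinite transcendence degree, whereas $K$ is finitely generated. This contradiction proves the claim.

**$q$-expansions.** Let $\mathcal M$ be Hermitian and let $s$ be a $q$-expansion. We show that the $Y_a$ are constant along $s$.

For every $t$, the algebra $\mathfrak h_t$ lies in $\mathfrak g^{\ge-1}$, and its image modulo $\mathfrak p$ is spanned by the $Y_a(t)$. Indeed, this holds at Hodge frames by Lemma 6, and by (1) it is preserved by the action of $P$.

Solve the integrable equation $d\nu=-(s^*A)\nu$ with $\nu$ valued in $N$. Let $1_a$ be the $a$-th basis vector of $\mathbb Z^h$. By periodicity, $g_a=\nu(\tau)^{-1}\nu(\tau+1_a)$ is constant. The monodromy of the loop from $s(\tau)$ to $s(\tau+1_a)$ is
$$\gamma_a(\tau)=\nu(\tau+1_a)\nu(\tau)^{-1}=\nu(\tau)g_a\nu(\tau)^{-1}\in N.$$

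A power of this loop lifts to a loop in $T'$, so $\log\gamma_a\in\mathfrak h_{s(\tau)}\cap\mathfrak n$. As in (4), $(\log\gamma_a)^{[-1]}e_0=-e_a$. The description of $\mathfrak h_t$ above now forces $\log\gamma_a=-Y_a\circ s$.

Differentiating $\log\gamma_a=\nu(\log g_a)\nu^{-1}$ gives
$$R_bY_a=-[Y_b,Y_a]=0$$
along $s$. So a nonconstant Yukawa coupling on a $q$-expansion excludes case (i). ∎

## 6. Proof of Theorem 4

We use a cusp of the period space of Enriques surfaces that the discriminant does not approach. The facts quoted on K3 and Enriques surfaces are in [BHPV, Chapter VIII] and [Hu].

### 6.1 A tube of Enriques surfaces

Let $L$ be the K3 lattice with its Enriques involution $\iota$. With $E_8$ negative definite, the eigenlattices are
$$L^+\cong U(2)\oplus E_8(2),\qquad L^-=U\oplus\Lambda,\qquad \Lambda=U(2)\oplus E_8(2).$$
The lattice $\Lambda$ has signature $(1,9)$, and all its squares are divisible by $4$. Let $u,u'$ be an isotropic basis of $U$ with $u\cdot u'=1$.

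For $v$ isotropic and $w\perp v$, the Eichler transformation is
$$\epsilon_{v,w}(x)=x+(x\cdot v)w-(x\cdot w)v-\tfrac12w^2(x\cdot v)v.$$
It is a unipotent isometry, and $\epsilon_{v,w}\epsilon_{v,w'}=\epsilon_{v,w+w'}$. For $z\in\Lambda_{\mathbb C}$, put
$$\epsilon(z)=\epsilon_{u',z},\qquad \omega_z=\epsilon(z)u=u+z-\tfrac12z^2u'.$$
Let $\mathcal C\subset\Lambda_{\mathbb R}$ be a component of the positive cone, and consider the connected tube
$$\mathcal D=\{z\in\Lambda_{\mathbb C}:\operatorname{Im}z\in\mathcal C,\ (\operatorname{Im}z)^2>2\}.$$

*For $z\in\mathcal D$, no $\delta\in L^-$ with $\delta^2=-2$ is orthogonal to $\omega_z$.* Write $\delta=au+bu'+\beta$ with $\beta\in\Lambda$. Since $2ab+\beta^2=-2$ and $4\mid\beta^2$, we have $a\ne0$. The equation $\delta\cdot\omega_z=0$ becomes
$$(z-\beta/a)^2=-2/a^2.$$
Write $z-\beta/a=x+iy$. Then $x\cdot y=0$, so $x^2\le0$. Hence $y^2=x^2+2/a^2\le2$, a contradiction.

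Choose a primitive $\ell\in L^+$ with $\ell^2>0$ that is orthogonal to no $\beta\in L^+$ with $-8\le\beta^2<0$. This is possible because these hyperplanes are locally finite in the positive cone.

*For $z\in\mathcal D$, no $\delta\in L$ with $\delta^2=-2$ is orthogonal to both $\ell$ and $\omega_z$.* For such a $\delta$, the vectors $\delta^\pm=\delta\pm\iota\delta\in L^\pm$ lie in negative definite subspaces, and their squares add up to $-8$. The choice of $\ell$ forces $\delta^+=0$. Then $\delta\in L^-$, which we have just excluded.

By the Torelli theorem and the surjectivity of the period map, there is a holomorphic family of marked K3 surfaces $K_z$ over $\mathcal D$, with period $\omega_z$ and ample class $\ell$. On this family $\iota$ is induced by a fixed-point-free involution.

Let $\Gamma_0\subset SO(\Lambda)$ be the subgroup that preserves $\mathcal C$ and acts trivially on $\Lambda^*/\Lambda$. It contains $\epsilon_{v,w}$ whenever $v,w\in\Lambda$. The elements $\gamma\in\Gamma_0$, and the elements $\epsilon(\beta)$ with $\beta\in\Lambda$, extend to isometries of $L$ that fix $L^+$. By Torelli, they are induced by isomorphisms $K_z\to K_{\gamma z}$ and $K_z\to K_{z+\beta}$ compatible with $\ell$ and $\iota$.

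### 6.2 The Calabi–Yau varieties

**Threefolds.** Fix an elliptic curve $E$ and put
$$X_z=(K_z\times E)/(\iota,-1).$$
This is the Enriques Calabi–Yau threefold, and $H^3(X_z,\mathbb C)=L^-_{\mathbb C}\otimes H^1(E,\mathbb C)$. Polarize it by the norm of $\ell\boxtimes\mathcal O_E(0)$.

**Fourfolds.** Blow up $K_z\times K_z$ along the diagonal and the graph of $\iota$, which are disjoint. Let $X_z$ be the quotient by the group generated by the swap and $\iota\times\iota$. This is the universal cover of $\operatorname{Hilb}^2(K_z/\iota)$, a simply connected Calabi–Yau fourfold [OS, Theorem 3.1].

The class $3\ell$ is very ample, so the diagonal and the graph are each cut out by sections of $3\ell\boxtimes3\ell$. Therefore $7\ell\boxtimes7\ell$ minus the exceptional divisor is ample on the blow-up, for every $z$. Polarize $X_z$ by its norm.

In either case, let $\mathcal M$ be the component containing the $X_z$. Any fixed positive multiple of the polarization would serve equally well.

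The marking identifies the primitive middle cohomology of $X_z$ with a fixed space $V$. By the Künneth and blow-up formulas, $SO(L^-_{\mathbb C})$ acts on $V$ by isometries, through an algebraic representation $r$. The isomorphisms at the end of §6.1 induce polarized isomorphisms between the $X_z$, acting by $r(\gamma)$ and $r(\epsilon(\beta))$.

Grade $L_{\mathbb C}$ by placing $u$ in degree $2$, $\Lambda_{\mathbb C}\oplus L^+_{\mathbb C}$ in degree $1$, and $u'$ in degree $0$. Use the Hodge grading on $H^*(E)$ and on the remaining algebraic classes. This induces a grading of $V$ preserved by $r(\Gamma_0)$, so $r(\Gamma_0)\subset P$.

The Hodge filtration of $K_z$ is $\epsilon(z)L_{\mathbb C}^{\ge\bullet}$. Hence that of $X_z$ is $r(\epsilon(z))V^{\ge\bullet}$. We obtain a holomorphic map
$$s:\mathcal D\to T,\qquad s(z)=\big(X_z,\,r(\epsilon(z))\big).$$
It is nonconstant because the periods vary. Since $\gamma\epsilon(z)=\epsilon(\gamma z)\gamma$, it satisfies
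$$s(z+\beta)=s(z),\qquad s(z)=s(\gamma z)\cdot r(\gamma)\qquad(\beta\in\Lambda,\ \gamma\in\Gamma_0).\tag{5}$$

The form $s^*A=r(\epsilon(z))^{-1}\,d\,r(\epsilon(z))$ is constant and takes values in $\mathfrak g^{-1}$. So $s$ carries each constant vector field on $\mathcal D$ to a constant linear combination of the $R_i$.

### 6.3 Fourier coefficients

Let $\mathcal B\subset\mathcal O(T)$ be a subalgebra that separates points and is stable under $P$ and the $R_i$. By (5), each $f\in\mathcal B$ has an absolutely convergent expansion
$$f(s(z))=\sum_{\alpha\in\Lambda^*}c_\alpha(f)\,e^{2\pi i\,\alpha\cdot z}.$$
Let $P$ act on functions by $(pf)(t)=f(tp)$. Then (5) gives
$$c_\alpha(f)=c_{\gamma\alpha}(r(\gamma)f)\qquad(\gamma\in\Gamma_0).\tag{6}$$

**Step 1: $c_\alpha=0$ unless $\alpha\in\overline{\mathcal C}$.** Suppose $\alpha\notin\overline{\mathcal C}$. The cone $\overline{\mathcal C}$ is self-dual, and rational isotropic rays are dense in its boundary. So there is an isotropic $v\in\Lambda\cap\overline{\mathcal C}$ with $\alpha\cdot v<0$.

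Choose $w\in\Lambda\cap v^\perp$ with $w^2<0$, and put $\gamma=\epsilon_{v,w}\in\Gamma_0$. Fix $y$ with $iy\in\mathcal D$. As $j\to\infty$,
$$(\gamma^j\alpha)\cdot y=-\tfrac12j^2w^2(\alpha\cdot v)(v\cdot y)+O(j)=-\eta j^2+O(j),\qquad \eta>0.$$

The function $f$ lies in a finite-dimensional $P$-stable subspace $W\subset\mathcal B$. Fix a norm on $W$. Convergence at $iy$ gives $\|c_\beta|_W\|\le C_1e^{2\pi\beta\cdot y}$ for all $\beta$. Also $\|r(\gamma)^jf\|\le C_2^j\|f\|$. By (6),
$$|c_\alpha(f)|\le C_1C_2^j\|f\|\,e^{-2\pi\eta j^2+O(j)}\longrightarrow0.$$

**Step 2: a maximal ideal.** The cone $\overline{\mathcal C}$ contains no line. By Step 1, $c_0:\mathcal B\to\mathbb C$ is therefore a ring homomorphism. Let $\mathfrak m$ be its kernel, and put
$$\Sigma=\{\alpha\ne0:c_\alpha\text{ is not identically zero on }\mathcal B\}.$$
This set is nonempty, because $s$ is nonconstant and $\mathcal B$ separates points. It is $\Gamma_0$-stable by (6).

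The function $\alpha\mapsto\alpha\cdot y$ is positive on $\Sigma$ and has finite sublevel sets there. Let $\alpha_0$ minimize it. Then $\alpha_0\notin\Sigma+\Sigma$, and the same holds for every element of the orbit $\Gamma_0\alpha_0$. This orbit is infinite: apply powers of $\epsilon_{v,w}$ with $\alpha_0\cdot v\ne0$ and $w^2<0$.

For $\alpha$ in this orbit, $c_\alpha$ vanishes on constants and on $\mathfrak m^2$. So it defines a nonzero linear functional on $\mathfrak m/\mathfrak m^2$.

**Step 3: linear independence.** By the last paragraph of §6.2, each $\zeta\in\Lambda_{\mathbb C}$ gives a derivation $D_\zeta$ of $\mathcal B$ such that
$$c_\alpha\circ D_\zeta=2\pi i\,(\alpha\cdot\zeta)\,c_\alpha.$$
The functionals $c_\alpha$ with $\alpha\in\Sigma$ are thus simultaneous eigenvectors with distinct characters. Hence they are linearly independent.

It follows that $\mathfrak m/\mathfrak m^2$ is infinite-dimensional, so $\mathcal B$ is not Noetherian.

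By Theorem 1(a), $\mathcal O(T)$ separates points, so we may take $\mathcal B=\mathcal O(T)$. Thus $\mathcal O(T)$ is not finitely generated and $T$ is not affine. Since $T\to S$ is an affine morphism, $S$ is not affine either. ∎
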